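# A short proof of the Lian–Sakran formula for logarithmic Tevelev degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian and Sakran computed all genus 0 logarithmic Tevelev degrees of the projective bundles $\mathbb P(\mathcal O^s\oplus\mathcal O(-a))\to\mathbb P^r$. We give a short proof of their theorem, including all its vanishing cases. The curves being counted are zeros of a section of a vector bundle on a product of projective lines. One dimension count, used twice, shows that there are no other zeros, and the binomial theorem evaluates the top Chern class. Their counterexample to a conjecture of Cela and Iribar López follows from the same computation, without excess intersection theory.

## 1. Introduction

We work over $\mathbb C$. The *degree* of a morphism between irreducible varieties of the same dimension is the number of points in a general fibre. It is zero exactly when the morphism is not dominant.

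### The theorem

Fix $r,s\ge1$ and $a\ge0$, and let $X=\mathbb P_{\mathbb P^r}(\mathcal O^s\oplus\mathcal O(-a))$ be the projective bundle of lines. It has homogeneous coordinates $y_0,\dots,y_{r+s+1}$, where neither $(y_1,\dots,y_{r+1})$ nor $(y_0,y_{r+2},\dots,y_{r+s+1})$ is the zero vector. They are taken modulo the action of $(\mathbb C^*)^2$ given by
$$
(\lambda,\nu)\cdot y=(\lambda^{-a}\nu y_0,\ \lambda y_1,\dots,\lambda y_{r+1},\ \nu y_{r+2},\dots,\nu y_{r+s+1}).
$$
The toric boundary divisors are $D_j=\{y_j=0\}$. Put
$$
J_1=\{2,\dots,r+1\},\qquad J_2=\{r+2,\dots,r+s+1\},\qquad J=J_1\cup J_2 .
$$
The dense torus of $X$ has coordinates indexed by $J$, namely
$$
y_j/y_1\quad(j\in J_1),\qquad\qquad y_j/(y_0y_1^a)\quad(j\in J_2). \tag{1}
$$

*Tangency data* $\Gamma$ consist of a curve class $\beta$ and, for each $j$, a possibly empty tuple $\mu_j=(\mu_{j,1},\dots,\mu_{j,m_j})$ of positive integers with sum $\beta\cdot D_j$. Let $n\ge3$, put $N=n-1$, and assume
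$$
m:=m_0+\dots+m_{r+s+1}=(r+s)N. \tag{2}
$$
Let $\mathcal M_{\Gamma,n}(X)$ be the moduli space of maps $f:\mathbb P^1\to X$ with distinct marked points $p_1,\dots,p_n$ and $q_{j,v}$ such that $f^*D_j=\sum_v\mu_{j,v}q_{j,v}$ for all $j$. The *logarithmic Tevelev degree* $\operatorname{logTev}^X_\Gamma$ is the degree of
$$
\tau:\mathcal M_{\Gamma,n}(X)\to\mathcal M_{0,n}\times X^n,\qquad f\mapsto\big((p_i)_i,(f(p_i))_i\big).
$$
As in [LS], the points $q_{j,v}$ are labelled. Set
$$
w_j=m_j!\prod_{v=1}^{m_j}\mu_{j,v},\qquad\qquad k=\sum_{j\in J_2}(N-m_j).
$$

**Theorem 1** (Lian–Sakran [LS, Theorem 1.3.1]). *With the convention $0^0=1$, the number $\operatorname{logTev}^X_\Gamma$ equals*
$$
\begin{cases}
\displaystyle w_0w_1\cdots w_{r+s+1}\binom{k}{m_0}a^{k-m_0}&\text{if } m_j\le N\text{ for all }j\ge1\text{ and } m_0\le k\le N,\\[2mm]
0&\text{otherwise.}
\end{cases}\tag{3}
$$

Our $k$ is the $k_0$ of [LS]. The conditions $k\le N$ and $m_0\le k$ are the second and third inequalities in their statement.

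### Previous proofs

Cela and Iribar López [CI, Theorem 7] proved the formula for Hirzebruch surfaces, using a tropical correspondence theorem and a list of the contributing tropical curves. They conjectured the case $s=1$ [CI, Conjecture 14]. For $a=1$ and transverse contacts, Cela and Lian computed the count when $s=1$ in [CL1]. They recovered it for all $s$ in the appendix of [CL2], by integration on a space of quasimaps.

The only proof of the full theorem that I know is that of [LS, §§2–4]. It constructs a space of naive log quasimaps as a tower of two projective bundles over $(\mathbb P^1)^m$, and imposes one incidence condition for each $p_i$. Quasimaps with base points are excluded by a four-step twisting algorithm, with a case analysis that tracks the changing tangency data, diagonal conditions and incidence conditions. A further argument excludes quasimaps with an identically zero coordinate. The integral is then pushed down the tower using Segre classes.

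### What is new

The contribution of this paper is a simpler proof of Theorem 1. We group the equations $f(p_i)=x_i$ by *coordinate of the target* instead of by marked point. Each group says that two vectors in $\mathbb C^n$ are proportional, and this is a condition on the points $q_{j,v}$ alone. We can therefore work directly on $(\mathbb P^1)^m$.

This removes the quasimap space, the twisting algorithm, the analysis of identically zero coordinates and the push-forwards along the tower. Collisions among the $q_{j,v}$ away from the $p_i$ cause no degeneracy in our equations. The only degeneration left is $q_{j,v}=p_i$, and it is controlled by counting zero entries of vectors (Lemma 3).

The proof gives slightly more than the theorem. The count holds for *every* choice of distinct $p_1,\dots,p_n$, provided the $x_i$ are general. In §4 we also deduce a closed formula for a family of invariants of the two-point blow-up of $\mathbb P^2$. This family contains the counterexample [LS, Theorem 5.2.2].

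From [LS] we keep the parameter space $(\mathbb P^1)^m$ with its classes $H_j$, the plan of comparing the count with an integral, and the use of a projection to see that $k\le N$ is necessary. The dimension count in Lemma 3 is in the spirit of Kleiman's theorem on general translates [K].

We use only the following standard facts.

* A map of class $\beta$ from $\mathbb P^1$ to a smooth projective toric variety is given by binary forms of degrees $\beta\cdot D_j$ whose values at each point are admissible homogeneous coordinates. The forms are unique up to the scaling action [C].
* A general fibre of a morphism of smooth complex varieties is smooth [H, Corollary III.10.7].
* If a section of a rank $m$ vector bundle $E$ on a smooth projective $m$-fold has a finite reduced zero scheme, then it has $\int c_m(E)$ zeros [F, §14.1]. We also use the basic rules for Chern classes [F, §3.2].

## 2. Reduction to a map into a torus

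Fix distinct points $p_1,\dots,p_n\in\mathbb P^1$ and representatives of them in $\mathbb C^2$. Put
$$
U=\mathbb P^1\setminus\{p_1,\dots,p_n\},\qquad B_j=(\mathbb P^1)^{m_j},\qquad B=\prod_{j=0}^{r+s+1}B_j\ \supset\ U^m .
$$
For $q=(q_{j,v})\in B$, define vectors
$$
G_j(q)=\Big(\prod_{v=1}^{m_j}\det(p_i,q_{j,v})^{\mu_{j,v}}\Big)_{i=1,\dots,n}\in\mathbb C^n .
$$
Changing the representatives of the $q_{j,v}$ rescales $G_j(q)$. The $i$-th entry of $G_j(q)$ vanishes exactly when $q_{j,v}=p_i$ for some $v$. In particular,
$$
G_j(q)\text{ has at most }m_j\text{ zero entries.}\tag{4}
$$
We multiply and divide vectors entry by entry, with $G_1^0=(1,\dots,1)$. Following (1), put
$$
F_j=G_1\quad(j\in J_1),\qquad\qquad F_j=G_0G_1^a\quad(j\in J_2).
$$
Let $T=(\mathbb C^*)^n/\mathbb C^*$, a torus of dimension $N$, and define
$$
\Phi:U^m\to T^J,\qquad q\mapsto\big([G_j(q)/F_j(q)]\big)_{j\in J}.
$$
By (2), source and target both have dimension $m$.

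**Proposition 2.** *For any tuples $\mu_j$ of positive integers whose lengths satisfy (2), the degree of $\Phi$ is the number (3).*

No relation among the sums of the $\mu_j$ is assumed here. We prove the proposition in §3.

*Proof of Theorem 1.* Since $n\ge3$, the curve $(\mathbb P^1,p_1,\dots,p_n)$ has no nontrivial automorphisms. So a point of the fibre of $\tau$ over $((p_i),(x_i))$ is a point $q\in U^m$ with distinct coordinates, together with a map $f$ that has the prescribed tangencies at $q$ and satisfies $f(p_i)=x_i$.

Given such a $q$, choose representatives of its coordinates. The maps with the prescribed tangencies are
$$
y_j(z)=c_j\prod_v\det(z,q_{j,v})^{\mu_{j,v}},\qquad c_j\in\mathbb C^*.
$$
Every choice of the $c_j$ defines a map, because no two of these forms have a common zero. Each map has a unique expression with $c_0=c_1=1$.

Take the $x_i$ in the dense torus. For $j\in J$, let $t_j\in(\mathbb C^*)^n$ list the $j$-th coordinates (1) of $x_1,\dots,x_n$. The conditions $f(p_i)=x_i$ become
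$$
c_jG_j(q)=t_jF_j(q)\qquad(j\in J).
$$
They can be solved for the $c_j$ if and only if $\Phi(q)=([t_j])_j$, and the solution is then unique. Finally, a general fibre of $\Phi$ avoids the locus where two coordinates of $q$ coincide, because that locus has dimension $m-1$. Hence for general $x_i$ the fibre of $\tau$ has $\deg\Phi$ points, and Proposition 2 gives the theorem. ∎

## 3. Proof of Proposition 2

### Step 1. Necessary inequalities

Suppose $\Phi$ is dominant. It factors through the product of the maps $[G_j]:U^{m_j}\to T$, so $m\le\sum_j\min(m_j,N)$. Hence $m_j\le N$ for all $j$.

Next, the $s-1$ ratios $\Phi_j/\Phi_{r+2}=[G_j/G_{r+2}]$ with $j>r+2$ define a dominant map to $T^{s-1}$. They involve only $\sum_{j\in J_2}m_j=sN-k$ variables, so $k\le N$.

Thus $\deg\Phi=0$, as claimed, unless
$$
m_j\le N\ \text{ for all } j\ge1,\qquad\text{and}\qquad k\le N. \tag{5}
$$
Assume (5) from now on. By (4), the vector $G_j(q)$ is then nonzero for every $q\in B$ and every $j\ge1$.

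### Step 2. A vector bundle

Let $L_j$ be the pullback to $B$ of the line bundle $\mathcal O(\mu_{j,1},\dots,\mu_{j,m_j})$ on $B_j$. Put $M_j=L_1$ for $j\in J_1$, and $M_j=L_0\otimes L_1^{\otimes a}$ for $j\in J_2$. Then $G_j$ is a section of $L_j^{\oplus n}$, and $F_j$ is a section of $M_j^{\oplus n}$.

For $j\in J$, the nowhere zero section $G_j$ embeds $L_j^{-1}$ as a subbundle of $\mathcal O_B^{\oplus n}$. The quotient $Q_j$ has rank $N$, so
$$
E=\bigoplus_{j\in J}Q_j\otimes M_j
$$
has rank $(r+s)N=\dim B$. For $t=(t_j)\in((\mathbb C^*)^n)^J$, the images of the $t_jF_j$ form a section $\sigma_t$ of $E$. It vanishes at $q$ exactly when
$$
t_jF_j(q)\in\mathbb C\cdot G_j(q)\qquad\text{for all }j\in J. \tag{6}
$$
On $U^m$ all entries of $F_j$ and $G_j$ are invertible, and the equations of $\sigma_t=0$ say that the $n$ entries of each $t_jF_j/G_j$ are equal. These are the equations of the scheme $\Phi^{-1}([t])$. For general $t$, this scheme consists of $\deg\Phi$ reduced points.

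### Step 3. There are no other zeros

**Lemma 3.** *For general $t$, every zero of $\sigma_t$ lies in $U^m$.*

*Proof.* The partition $\mathbb P^1=U\sqcup\{p_1\}\sqcup\dots\sqcup\{p_n\}$ divides $B$ into finitely many strata $S=\prod_jS_j$, with $S_j\subset B_j$. Suppose that a stratum $S$ contains a zero of $\sigma_t$ for a Zariski dense set of $t$. It suffices to show that $S=U^m$.

The positions of the zero entries of each $G_j$ and $F_j$ are constant on $S$. Let $z_j$ be the number of zero entries of $G_j$. At least $z_j$ of the points $q_{j,v}$ are fixed on $S$, so
$$
\dim S_j\le m_j-z_j .
$$

Let $K\subset J$ be any set of indices $j$ for which $F_j$ is not the zero vector on $S$. For $j\in K$, condition (6) forces $F_j$ and $G_j$ to have the same $z_j$ zero entries. Deleting these entries gives a quotient torus $T_j$ of $T$, of dimension $N-z_j$, and a morphism $[G_j/F_j]:S\to T_j$. At a zero of $\sigma_t$, its value is the image of $t_j$. By our assumption on $S$,
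$$
\big([G_j/F_j]\big)_{j\in K}:\ S\to\prod_{j\in K}T_j\quad\text{is dominant.}\tag{7}
$$

Since $G_1\ne0$, we may take $K=J_1$. The map (7) then factors through $S_1\times\dots\times S_{r+1}$, so
$$
\sum_{j\in J_1}(N-z_j)\le(m_1-z_1)+\sum_{j\in J_1}(m_j-z_j).
$$
The $z_j$ with $j\in J_1$ cancel. Using (2), we obtain
$$
z_1\le m_1+\dots+m_{r+1}-rN=k-m_0 .
$$
Hence $G_0G_1^a$ has at most $m_0+z_1\le k<n$ zero entries, and so it is not the zero vector.

We may therefore take $K=J$ in (7), which gives
$$
\sum_{j\in J}(N-z_j)\le(m_0-z_0)+(m_1-z_1)+\sum_{j\in J}(m_j-z_j).
$$
By (2), this says $z_0+z_1\le0$. Thus $G_0$ and $G_1$ have no zero entries. The same then holds for every $F_j$, and hence for every $G_j$. So $S=U^m$. ∎

### Step 4. The top Chern class

Steps 2 and 3 give $\deg\Phi=\int_Bc_m(E)$. Put $H_j=c_1(L_j)=\sum_v\mu_{j,v}h_{j,v}$, where $h_{j,v}$ is the point class of the corresponding factor $\mathbb P^1$. Since $h_{j,v}^2=0$,
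$$
\int_{B_j}H_j^{m_j}=w_j .
$$
The Whitney formula gives $c(Q_j)=(1-H_j)^{-1}$. Therefore
$$
c_m(E)=\prod_{j\in J}c_N(Q_j\otimes M_j)=\prod_{j\in J}\ \sum_{\ell=0}^{N}H_j^{\ell}\,c_1(M_j)^{N-\ell}.
$$
Each $M_j$ is pulled back from $B_0\times B_1$. So, for $j\in J$, integration over $B_j$ selects the term $\ell=m_j$ of the $j$-th factor. We have $\sum_{j\in J_2}(N-m_j)=k$ and, by (2), $\sum_{j\in J_1}(N-m_j)=m_0+m_1-k$. Hence
$$
\deg\Phi=\Big(\prod_{j\in J}w_j\Big)\int_{B_0\times B_1}H_1^{m_0+m_1-k}\,(H_0+aH_1)^k .
$$
Only the monomial $H_0^{m_0}H_1^{m_1}$ contributes, and its integral is $w_0w_1$. Its coefficient is $\binom{k}{m_0}a^{k-m_0}$ if $m_0\le k$, and $0$ otherwise. This is (3), so Proposition 2 and Theorem 1 are proved. ∎

## 4. The counterexample of Lian and Sakran

Let $Y$ be the blow-up of $\mathbb P^2$ at $[0:1:0]$ and $[0:0:1]$. As in [LS, §5], use homogeneous coordinates $y_1,\dots,y_5$ in which the blow-down is $[y_1y_2y_3:y_1y_4:y_2y_5]$. Consider tangency data $\Gamma$ with tuples $\mu_1,\dots,\mu_5$ of total length $m=2N$, where $N=n-1\ge2$. Define $\operatorname{logTev}^Y_\Gamma$ as in §1.

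**Corollary 4.** *If $m_3=N$, then*
$$
\operatorname{logTev}^Y_\Gamma=N!\,(m_1+m_4)!\,(m_2+m_5)!\,\prod_{j,v}\mu_{j,v}.
$$

*Proof.* The dense torus of $Y$ has coordinates $y_1y_4/(y_2y_5)$ and $y_1y_3/y_5$. The reduction in §2, now with the normalization $c_1=c_2=c_5=1$, shows that $\operatorname{logTev}^Y_\Gamma$ is the number of solutions $q\in U^{2N}$ of
$$
\psi(q):=[G_1G_4/(G_2G_5)]=t,\qquad [G_3]=t'\cdot[G_5/G_1]
$$
for general $t,t'\in T$.

The first equation involves only the $N$ variables $q_{j,v}$ with $j\neq3$, so we regard $\psi$ as a map $U^N\to T$. For each of its $\deg\psi$ solutions, the second equation prescribes a general value of $[G_3]:U^N\to T$. The count is therefore $\deg\psi\cdot\deg[G_3]$, which is also the degree of the product map $(\psi,[1/G_3])$.

This product is the map $\Phi$ for $r=s=1$ and $a=0$, with the four tuples
$$
\mu_3,\qquad(\mu_2,\mu_5),\qquad(\mu_1,\mu_4),\qquad\varnothing
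$$
in positions $0,1,2,3$, where parentheses denote concatenation. For these tuples $k=N$, the zeroth has length $N$, and the others have length at most $N$. Proposition 2 gives the formula. ∎

Take $\mu_1=\mu_2=(1)$, $\mu_3=(1,1,1,1)$ and $\mu_4=\mu_5=(5)$, so that $N=4$. Corollary 4 gives
$$
\operatorname{logTev}^Y_\Gamma=4!\cdot2!\cdot2!\cdot25=2400 .
$$
With labelled contact points, [CI, Conjecture 15] predicts either $0$ or $4!\cdot25\cdot\binom31^2=5400$. This recovers [LS, Theorem 5.2.2], which was proved there by the excess intersection formula.
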